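\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kp}{\ensuremath{(\mathrm{K}_p)}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title[Chow groups of tame and wild character varieties]{On the Chow groups of certain tame and wild character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

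\begin{abstract}
Generic character varieties of punctured Riemann surfaces behave in many ways as if they were assembled from affine spaces and tori. Their point counts are polynomial, their rational cohomology is of Hodge--Tate type, and Mellit and Su decomposed them into cells when one local monodromy has distinct eigenvalues. In this article we prove that the picture breaks down over the integers. If the square of a prime $p$ divides all the eigenvalue multiplicities, then the mod $p$ Chow groups of every generic tame or wild $\GL_n$-character variety of genus at least two become arbitrarily large over extensions of $\CC$. Such a variety has no cell decomposition, and its integral motive is not mixed Tate. This covers the twisted character varieties of Hausel and Rodriguez-Villegas in every rank that is not squarefree. We deduce the same result for a family of Boalch's colored multiplicative quiver varieties, and for character varieties of the pair of pants.
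\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

According to Kontsevich and Rosenberg \cite{KR}, the geometry of an associative algebra should be visible on all of its representation spaces at once. For Poisson geometry this has worked very well. Van den Bergh \cite{VdB} obtained the Poisson brackets of multiplicative quiver varieties \cite{CBS} from a single bracket on a localized path algebra. Fairon and Fern\'andez \cite{FF} proposed to do the same for Boalch's colored quivers, and carried this out for the interval and the triangle.

The algebras in question are built in finitely many steps, by adding generators, inverses and relations. One may therefore hope that their smooth moduli spaces are also built from elementary pieces, namely affine spaces and tori. In this article we show that this is false, already for the twisted $\GL_4$-character variety of a surface of genus two.

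\subsection{Previous results}

\subsubsection{Character varieties and colored quivers}
Let $\zeta$ be a primitive $n$-th root of unity. The \emph{twisted character variety} of genus $g$ is the smooth affine variety
\begin{equation}\label{eq:twisted}
\M_{g,n}=\big\{(X_i,Y_i)\in\GL_n^{2g}\ \big|\ [X_1,Y_1]\cdots[X_g,Y_g]=\zeta\big\}/\PGL_n
\end{equation}
studied in \cite{HRV}. More generally, one fixes generic semisimple conjugacy classes at finitely many punctures \cite{HLRV}. Adding Stokes matrices leads to the wild character varieties of \cite{Bo14}. In \cite{Bo15}, Boalch attached multiplicative quiver varieties to colored quivers, and identified many of them with wild character varieties of the projective line.

\subsubsection{Cell decompositions}
In the additive theory, Nakajima \cite[\S7]{Na} showed that the Chow groups of his smooth quiver varieties are free abelian and agree with integral homology. In the multiplicative theory, generic tame character varieties have polynomial count \cite{HRV,HLRV}. Mellit \cite{Me} proved that their rational cohomology is of Hodge--Tate type. When one of the conjugacy classes is regular, he decomposed a vector bundle over the variety into cells $\mathbb{A}^a\times\Gm^b$. Under the same assumption, Su \cite{Su} decomposed the variety itself into pieces stably isomorphic to such cells.

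Mellit removes the regularity assumption by Springer theory, so integral information is lost at that step. In the closing remarks of \cite{Su}, it is suggested that the motives of all generic character varieties should have a simple description, with integral applications in view.

\subsubsection{Classifying spaces (after Totaro)}
If a variety is made of cells, then extending the base field creates no new cycle classes on it. Totaro \cite{To} proved that a smooth variety with this property has no nonconstant unramified cohomology. He concluded that the classifying spaces of certain finite $p$-groups have infinite Chow groups over suitable fields. We will apply his criterion to a subvariety of the character variety.

\subsection{Main results}

\subsubsection{Algebras with two handles}
Our main result is Theorem \ref{thm:main}. It concerns an arbitrary finitely generated algebra to which two handles have been attached. For character varieties it gives the following (Corollary \ref{cor:genus}).

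Let $\M$ be a generic tame or wild $\GL_n$-character variety of genus $g\geq2$, with untwisted irregular types and semisimple formal monodromy. Let $p$ be a prime whose square divides the multiplicities of all the eigenvalues. Then:
\begin{enumerate}
\item[(i)] for some $i$, the group $\CH_i(\M_F)/p$ has arbitrarily large cardinality as $F$ runs over the field extensions of $\CC$;
\item[(ii)] the motive of $\M$ with coefficients in $\Z$ or $\mathbb{F}_p$ is not mixed Tate;
\item[(iii)] neither $\M$ nor any vector bundle over it has a cell decomposition.
\end{enumerate}
In particular, (i)--(iii) hold for $\M_{g,n}$ whenever $g\geq 2$ and $p^2\mid n$. The smallest case is $\M_{2,4}$, of dimension $34$. So the regularity assumption cannot be dropped from the theorems of Mellit and Su. The bound on the genus is sharp for \eqref{eq:twisted}, because $\M_{1,n}\simeq\Gm^2$ \cite{HRV}.

\subsubsection{Colored quivers and the pair of pants}
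In genus zero, the cycles of a quiver can play the role of handles. Corollary \ref{cor:colored} proves (i)--(iii) for every connected colored quiver with at least two independent cycles, with dimension vector $(n,\dots,n)$, $p^2\mid n$, and generic parameters. The interval and the triangle of \cite{FF} lie below this threshold, and the next complete graph lies above it. Corollary \ref{cor:pants} transfers the result to solutions of $M_1M_2M_3=1$ in three generic conjugacy classes, the first example being in rank $16$.

\subsubsection{Method and scope}
Rescaling one generator of each handle defines an action of $\Gm^2$ on $\M$. A lemma in the style of Smith theory shows that if the Chow groups of $\M$ do not grow with the field, then neither do those of the fixed locus of a finite $p$-subgroup. For a suitable noncyclic subgroup, one component of this fixed locus consists of induced representations, and we show that it has a nonzero unramified Brauer class.

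Fixed points were described as induced objects by Narasimhan and Ramanan \cite{NR} in the setting of vector bundles. Our Brauer class is of the kind found by Saltman \cite{Sa} and Barge \cite{Ba} on twisted multiplicative invariant fields.

We do not decide what happens when the greatest common divisor of the multiplicities is squarefree, and in genus less than two we treat only the families above. We make no claim about the rationality of $\M$ or about its class in the Grothendieck ring of varieties.

\medskip
\noindent\textbf{Layout of the article.} Section \ref{sec:chow} collects what we need on Chow groups and proves the lemma on fixed loci. In Section \ref{sec:theorem} we state Theorem \ref{thm:main} and reduce it to the existence of a Brauer class. Section \ref{sec:applications} contains the applications. The Brauer class is constructed in Section \ref{sec:brauer}.

\medskip
\noindent\textbf{Comment on the field.} All algebras and varieties are defined over $\CC$. Varieties are reduced and quasi-projective, and may be reducible. The letter $F$ denotes an arbitrary field extension of $\CC$, and $p$ is a fixed prime.

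\section{Chow groups and extensions of the base field}\label{sec:chow}

In this section we recall the property that we are going to disprove, and we show that it is inherited by certain fixed loci. We write $\Ch=\CH/p$.

\subsection{The weak Chow K\"unneth property}

\begin{defn}[\cite{To}]
A variety $X$ has the \emph{weak Chow K\"unneth property at $p$}, abbreviated \Kp, if $\Ch_*(X)\to\Ch_*(X_F)$ is surjective for every field extension $F$ of $\CC$.
\end{defn}

A \emph{cell decomposition} of a variety is a finite filtration by closed subsets, each of whose successive differences becomes isomorphic to some $\mathbb{A}^a\times\Gm^b$ after taking the product with an affine space.

\begin{lem}\label{lem:open}
Property \Kp\ passes to open subsets. It holds for $X$ if some vector bundle over $X$ has a cell decomposition.
\end{lem}

\begin{proof}
Restriction of cycles to an open subset is surjective, which gives the first claim. Over any field, the Chow groups of a cell are generated by its fundamental class. So those of a variety with a cell decomposition are generated by the closures of the cells. Finally, a vector bundle has the same Chow groups as its base.
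\end{proof}

For a finitely generated extension $K$ of $\CC$, let $\Br_{\mathrm{nr}}(K)\subset\Br(K)$ be the group of classes whose residue vanishes at every discrete valuation of $K$ trivial on $\CC$.

\begin{thm}[\cite{To}]\label{thm:totaro}
Let $X$ be a variety.
\begin{enumerate}
\item[\textup{(i)}] If $X$ is smooth and irreducible and satisfies \Kp, then $\Br_{\mathrm{nr}}(\CC(X))$ has no element of order $p$.
\item[\textup{(ii)}] If $X$ does not satisfy \Kp, then for some $i$ the groups $\Ch_i(X_F)$ have arbitrarily large cardinality.
\item[\textup{(iii)}] If the compactly supported motive of $X$ with coefficients in $\Z$ or $\mathbb{F}_p$ is mixed Tate, then $X$ satisfies \Kp.
\end{enumerate}
\end{thm}

Part (i) is \cite[Theorem 2.1 and Corollary 2.2]{To}, applied to $H^2(-,\mu_p)$. Note that $X$ need not be proper. Part (ii) is \cite[Lemma 2.5]{To}. Part (iii) follows from the characterization in \cite{To} of mixed Tate motives by the motivic K\"unneth property. For smooth $X$, the ordinary and the compactly supported motive are dual up to Tate twists, so either may be used in (iii).

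\subsection{Fixed loci}

We use the equivariant Chow groups of \cite{EG}. The next proof follows the usual localization argument; for its mod $p$ form, including the evaluation at $c=1$, see Haution \cite{Ha}.

\begin{lem}\label{lem:smith}
Let a torus $T$ act on a smooth variety $X$, and let $\Gamma\subset T$ be a finite $p$-subgroup. If $X$ satisfies \Kp, then so does $X^\Gamma$.
\end{lem}

\begin{proof}
We may assume that $\Gamma\neq1$. Choose a subgroup $\mu_p\subset\Gamma$ and a subtorus $\Gm\subset T$ containing it. The fixed locus $Y=X^{\mu_p}$ is smooth, the torus $T/\mu_p$ acts on it, and $X^\Gamma=Y^{\Gamma/\mu_p}$. By induction on $|\Gamma|$, it suffices to prove \Kp\ for $Y$.

Let $c$ be the first Chern class of the standard character of $\Gm$. The Gysin sequence of a $\Gm$-torsor gives exact sequences
\[
\Ch^{i-1}_{\Gm}(X_F)\xrightarrow{\ c\ }\Ch^i_{\Gm}(X_F)\longrightarrow\Ch^i(X_F)\longrightarrow0 ,
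\]
compatible with extension of the field. By induction on $i$, the map $\Ch^i_{\Gm}(X)\to\Ch^i_{\Gm}(X_F)$ is surjective. Since $\Gm/\mu_p\simeq\Gm$, the same Gysin sequence shows that $\Ch^*_{\Gm}(X_F)\to\Ch^*_{\mu_p}(X_F)$ is surjective. Hence
\begin{equation}\label{eq:mu}
\Ch^*_{\mu_p}(X)\longrightarrow\Ch^*_{\mu_p}(X_F)\quad\text{is surjective.}
\end{equation}

As $\mu_p$ acts trivially on $Y$, we have $\Ch^*_{\mu_p}(Y_F)=\Ch^*(Y_F)[c]$. Let $\varepsilon$ be the evaluation at $c=1$, and let $\iota\colon Y\to X$ be the inclusion. The normal bundle of $\iota$ splits as $\bigoplus_{j=1}^{p-1}\mathcal{N}_j$, where $\mu_p$ acts on $\mathcal{N}_j$ with weight $j$. Its equivariant Euler class $e$ therefore satisfies
\[
\varepsilon(e)=\prod_j j^{\,\operatorname{rk}\mathcal{N}_j}+(\text{terms of positive codimension})
\]
on each component of $Y$. So $\varepsilon(e)$ is a unit of $\Ch^*(Y_F)$. The self-intersection formula gives $\varepsilon\iota^*\iota_*(z)=\varepsilon(e)z$ for $z\in\Ch^*(Y_F)$. Thus $\varepsilon\iota^*\colon\Ch^*_{\mu_p}(X_F)\to\Ch^*(Y_F)$ is surjective. This map commutes with extension of the field, and we conclude by \eqref{eq:mu}.
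\end{proof}

\subsection{Moduli of modules}\label{ss:moduli}

Let $I$ be a finite set, and let $\Lambda$ be a finitely generated algebra over $\CC^I=\bigoplus_{s\in I}\CC e_s$. For $d\in\Z^I_{\geq0}$, we write $\Rep(\Lambda,d)$ for the variety of $\Lambda$-module structures on $\bigoplus_s\CC^{d_s}$. The group $\GL_d=\prod_s\GL_{d_s}$ acts on it through $\PGL_d=\GL_d/\Gm$, and we put
\[
\M(\Lambda,d)=\Rep(\Lambda,d)/\!\!/\GL_d .
\]
If all modules of dimension vector $d$ are simple, then $\PGL_d$ acts freely with closed orbits. By Luna's slice theorem, $\Rep(\Lambda,d)\to\M(\Lambda,d)$ is then a principal $\PGL_d$-bundle.

\section{The Theorem on algebras with two handles}\label{sec:theorem}

\subsection{Attaching handles}

\begin{defn}
Let $B$ be a finitely generated $\CC^I$-algebra, let $0\in I$ be a vertex, and let $\Phi$ be a unit of $e_0Be_0$. The algebra $\Lambda(B,\Phi)$ is obtained from $B$ by adjoining four invertible loops $X_1,Y_1,X_2,Y_2$ at the vertex $0$, subject to
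\[
X_1Y_1X_1^{-1}Y_1^{-1}\;X_2Y_2X_2^{-1}Y_2^{-1}\;\Phi=e_0 .
\]
\end{defn}

\begin{thm}\label{thm:main}
Let $\Lambda=\Lambda(B,\Phi)$, let $d\neq0$ be a dimension vector, and let $N$ be the largest power of $p$ that divides every $d_s$. Assume that $N\geq p^2$ and that:
\begin{enumerate}
\item[\textup{(a)}] the variety $\Rep(\Lambda,d)$ is smooth and consists of simple modules;
\item[\textup{(b)}] the variety $\Rep(B,d/N)$ is nonempty, and $\det\Phi$ is constant on it, equal to a primitive $N$-th root of unity $\xi$.
\end{enumerate}
Then $\M=\M(\Lambda,d)$ does not satisfy \Kp.
\end{thm}

For the rest of this section and in Section \ref{sec:brauer}, we keep these assumptions and put
\[
\alpha=d/N,\qquad r=\alpha_0,\qquad G=\langle\sigma_1\rangle\times\langle\sigma_2\rangle\simeq\Z/p\times\Z/(N/p).
\]
Thus $G$ has order $N$ and exponent $N/p$. Note that $r\geq1$, because $\xi\neq1$.

The torus $T=\Gm^2$ acts on $\Rep(\Lambda,d)$ and on $\M$ by rescaling $X_1$ and $X_2$. We embed $\Gamma=\Hom(G,\CC^\times)$ in $T$ by $\chi\mapsto(\chi(\sigma_1),\chi(\sigma_2))$.

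\subsection{The locus of induced modules}

Let $R$ be the variety of families
\[
(W_a,\,X_{1,a},Y_{1,a},X_{2,a},Y_{2,a})_{a\in G},\qquad W_a\in\Rep(B,\alpha),\quad X_{i,a},Y_{i,a}\in\GL_r,
\]
which satisfy, for all $a\in G$,
\begin{equation}\label{eq:sheets}
X_{1,a}Y_{1,\sigma_1a}X_{1,a}^{-1}Y_{1,a}^{-1}\cdot X_{2,a}Y_{2,\sigma_2a}X_{2,a}^{-1}Y_{2,a}^{-1}\cdot\Phi(W_a)=1 .
\end{equation}
We call the index $a$ a \emph{sheet}. Such a family defines a $\Lambda$-module structure on $\bigoplus_aW_a$, in which $Y_i$ acts on $e_0W_a$ by $Y_{i,a}$, and $X_i$ maps $e_0W_{\sigma_ia}$ to $e_0W_a$ by $X_{i,a}$. In this way $R$ is a closed subvariety of $\Rep(\Lambda,d)$.

The block diagonal subgroup $H=\prod_{a\in G}\GL_\alpha$ of $\GL_d$ preserves $R$. So does the group $G\subset\GL_d$ that translates the sheets. We normalize this action so that $\tau\in G$ sends a coordinate function on the sheet $a$ to the same coordinate function on the sheet $\tau a$.

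\begin{lem}\label{lem:fixed}
The variety $R$ is a principal $(H\rtimes G)/\Gm$-bundle over a union of connected components of $\M^\Gamma$. In particular, $R$ is smooth.
\end{lem}

\begin{proof}
Let $\rho\in\Rep(\Lambda,d)$ lie over $\M^\Gamma$. For each $\chi\in\Gamma$ there is a unique $\varphi_\rho(\chi)\in\PGL_d$ with $\chi\cdot\rho=\varphi_\rho(\chi)\cdot\rho$. This defines a homomorphism $\varphi_\rho\colon\Gamma\to\PGL_d$. By \S\ref{ss:moduli}, it depends algebraically and equivariantly on $\rho$.

Since $\Gamma$ is finite, each conjugacy class in $\Hom(\Gamma,\PGL_d)$ is open and closed. So, for a fixed $\varphi$, the points where $\varphi_\rho$ is conjugate to $\varphi$ form an open and closed subset of $\M^\Gamma$. Over this subset, $\{\rho\mid\varphi_\rho=\varphi\}$ is a principal bundle under the centralizer of $\varphi$.

Let $\varphi(\chi)$ act on the sheet $a$ by the scalar $\chi(a)^{-1}$. The equation $\varphi_\rho=\varphi$ then says that $B$, $Y_1$ and $Y_2$ preserve every sheet, while $X_i$ maps the sheet $\sigma_ia$ to the sheet $a$. Hence $\{\rho\mid\varphi_\rho=\varphi\}=R$. An element of $\GL_d$ centralizes $\varphi$ in $\PGL_d$ exactly when it permutes the sheets by a translation. So the centralizer is $(H\rtimes G)/\Gm$. Finally, $\M^\Gamma$ is smooth because $\M$ is.
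\end{proof}

We will use the following theorem of Sourour \cite{So}. Let $m$ be an invertible nonscalar $r\times r$ matrix over a field, and let $\beta_l,\beta'_l$ $(1\leq l\leq r)$ be elements of that field with $\prod_l\beta_l\beta'_l=\det m$. Then $m$ is the product of two matrices over the field, with eigenvalues $(\beta_l)$ and $(\beta_l')$ respectively.

\begin{lem}\label{lem:component}
The variety $R$ has a connected component that is stable under $G$.
\end{lem}

\begin{proof}
Let $E$ be the function field of the curve $u^p+v^{N/p}=1$, on which $G$ acts faithfully by multiplying $u$ and $v$ by roots of unity. By Tsen's theorem and Hilbert's Theorem 90, the $G$-module $E^\times$ is cohomologically trivial \cite[Chapter X, \S7]{Se}. The constant $\xi^{-1}$ has norm $\xi^{-N}=1$. Since $\widehat H^{-1}(G,E^\times)=0$, there are $z_1,z_2\in E^\times$ with
\[
\frac{\sigma_1(z_1)}{z_1}\cdot\frac{\sigma_2(z_2)}{z_2}=\xi^{-1}.
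\]
Fix a complex point $W$ of $\Rep(B,\alpha)$. We claim that the equation
\begin{equation}\label{eq:semilinear}
P_1\,\sigma_1(Q_1)\,P_1^{-1}Q_1^{-1}\cdot P_2\,\sigma_2(Q_2)\,P_2^{-1}Q_2^{-1}\cdot\Phi(W)=1
\end{equation}
has a solution $P_i,Q_i\in\GL_r(E)$.

If $r=1$, take $P_i=1$ and $Q_i=z_i$. If $r\geq2$, write $\Phi(W)^{-1}=m_1m_2$ with nonscalar $m_i\in\GL_r(E)$ of determinant $\sigma_i(z_i)/z_i$. This is possible because only finitely many choices of $m_1$ are excluded. Choose distinct $\eta_{i,1},\dots,\eta_{i,r}\in E^\times$ with product $z_i$. By Sourour's theorem, $m_i=Q_i'Q_i^{-1}$, where $Q_i$ has eigenvalues $\eta_{i,l}$ and $Q_i'$ has eigenvalues $\sigma_i(\eta_{i,l})$. The matrices $Q_i'$ and $\sigma_i(Q_i)$ have the same $r$ distinct eigenvalues in $E$. So $Q_i'=P_i\sigma_i(Q_i)P_i^{-1}$ for some $P_i\in\GL_r(E)$, which proves the claim.

Now set $W_a=W$, $X_{i,a}=a(P_i)$ and $Y_{i,a}=a(Q_i)$. Applying $a$ to \eqref{eq:semilinear} gives \eqref{eq:sheets}. We obtain a $G$-equivariant ring homomorphism $\CC[R]\to E$. Its kernel is a point of the scheme $R$ fixed by $G$, and the connected component containing this point is stable under $G$.
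\end{proof}

Fix such a component $R_0$. It is irreducible because $R$ is smooth, and it is stable under the connected group $H$. Put
\[
Z'=R_0/(H/\Gm),\qquad Z=Z'/G,\qquad L=\CC(Z'),\qquad K=\CC(Z).
\]
By Lemma \ref{lem:fixed}, $Z$ is a connected component of $\M^\Gamma$, and $G$ acts freely on $Z'$. So $L/K$ is a Galois extension with group $G$.

\begin{prop}\label{prop:brauer}
The group $\Br_{\mathrm{nr}}(K)$ contains an element of order $p$.
\end{prop}

We prove this proposition in Section \ref{sec:brauer}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\M$ satisfies \Kp. Then so does $\M^\Gamma$ by Lemma \ref{lem:smith}, and so does its component $Z$ by Lemma \ref{lem:open}. As $Z$ is smooth and irreducible, Theorem \ref{thm:totaro}(i) contradicts Proposition \ref{prop:brauer}.
\end{proof}

\section{Applications: character varieties and colored quivers}\label{sec:applications}

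By Theorem \ref{thm:totaro} and Lemma \ref{lem:open}, a smooth variety that does not satisfy \Kp\ has the properties (i)--(iii) listed in the introduction. We now give three families of such varieties.

\subsection{Character varieties of genus at least two}\label{ss:wild}

We recall the presentation of wild character varieties from \cite{Bo14}. Take a curve of genus $g$ with $k\geq1$ marked points. At the $j$-th point, an untwisted irregular type determines a grading of $\CC^n$ and a finite sequence of Stokes groups. Each Stokes group consists of the matrices with identity diagonal blocks and arbitrary entries in a prescribed set of blocks, and is unitriangular for some ordering of the summands.

We also fix a semisimple formal monodromy $h_j$ preserving the grading. Splitting each summand into the eigenspaces of $h_j$, we get $\CC^n=\bigoplus_{s\in I_j}\CC^{d_s}$, where $h_j$ acts on $\CC^{d_s}$ by a scalar $\lambda_s$. We call the $d_s$ the \emph{multiplicities}. The \emph{wild character variety} is the affine quotient, by $\GL_n\times\prod_s\GL_{d_s}$, of the variety of solutions of
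\begin{equation}\label{eq:wild}
[X_1,Y_1]\cdots[X_g,Y_g]\ \prod_{j=1}^kC_j^{-1}h_jS_{j,m_j}\cdots S_{j,1}C_j=1 .
\end{equation}
Here $X_i,Y_i,C_j\in\GL_n$, and the $S_{j,l}$ run through the Stokes groups. If all irregular types are zero, this is the tame character variety with local monodromies conjugate to the $h_j$.

The data are \emph{generic} if $\prod_s\lambda_s^{d_s}=1$, while $\prod_s\lambda_s^{d'_s}\neq1$ whenever $0\leq d'_s\leq d_s$ and the $k$ sums $\sum_{s\in I_j}d'_s$ have a common value strictly between $0$ and $n$. In that case the variety of solutions and its quotient are smooth; see \cite[\S9]{Bo14}, and \cite[Theorem 2.1.5]{HLRV} for the tame case.

\begin{cor}\label{cor:genus}
A generic tame or wild character variety of genus $g\geq2$ does not satisfy \Kp\ if $p^2$ divides all the multiplicities. In particular, $\M_{g,n}$ does not satisfy \Kp\ if $g\geq2$ and $p^2\mid n$.
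\end{cor}

\begin{proof}
Let $I=\{0\}\sqcup I_1\sqcup\dots\sqcup I_k$ and $d_0=n$. Let $B$ be the $\CC^I$-algebra generated by:
\begin{itemize}
\item invertible loops $X_i,Y_i$ at the vertex $0$, for $3\leq i\leq g$;
\item the blocks of $C_j$ and $C_j^{-1}$, which are arrows between $0$ and $I_j$, subject to the relations saying that these two matrices are mutually inverse;
\item one arrow for each block allowed in each $S_{j,l}$.
\end{itemize}
Let $\Phi$ be the product of all the factors of \eqref{eq:wild} after the second commutator. The character variety is then $\M(\Lambda(B,\Phi),d)$.

On any $B$-module of dimension vector $d'$ we have $\sum_{s\in I_j}d'_s=d'_0$ for all $j$, and $\det\Phi=\prod_{s\neq0}\lambda_s^{d'_s}$. On a $\Lambda(B,\Phi)$-module this determinant equals $1$. By genericity, a module of dimension vector $d$ has no proper nonzero submodule. So hypothesis (a) of Theorem \ref{thm:main} holds.

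The variety $\Rep(B,d/N)$ is a product of general linear groups and affine spaces, hence nonempty. On it, $\det\Phi$ is the constant $\xi=\prod_{s\neq0}\lambda_s^{d_s/N}$. Genericity gives $\xi^N=1$ and $\xi^l\neq1$ for $0<l<N$. So (b) holds too.

The variety $\M_{g,n}$ is the tame case with $k=1$ and $h_1=\zeta^{-1}$.
\end{proof}

\subsection{Colored multiplicative quiver varieties}

We follow \cite{Bo15} and \cite[\S3]{FF}. A \emph{colored quiver} $\Upsilon$ consists of a finite vertex set $I$ and finitely many colors $c$. Each color comes with a totally ordered subset $I_c\subset I$, cut into intervals called parts. There is one arrow $j\to i$ of color $c$ whenever $i<j$ lie in different parts of $I_c$. If $\Upsilon$ is connected, we write
\[
g(\Upsilon)=\#\{\text{arrows}\}-|I|+1
\]
for its first Betti number.

Put $V_i=\CC^n$ for all $i\in I$. A representation of the double of $\Upsilon$ consists of maps $v_{c,ij}\colon V_j\to V_i$, for $i,j$ in different parts of $I_c$. These define block unitriangular automorphisms
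\[
v_{c+}=1+\sum_{i<j}v_{c,ij},\qquad v_{c-}=1+\sum_{i>j}v_{c,ij}
\]
of $\bigoplus_{i\in I_c}V_i$. The modules over the Boalch algebra of $\Upsilon$ form the open set $\Rep^*(\Upsilon)$ where, for each color, there is a factorization
\[
v_{c-}v_{c+}=w_{c+}\gamma_cw_{c-}.
\]
Here $w_{c+}$ and $w_{c-}$ are upper and lower unitriangular, and $\gamma_c=(\gamma_{c,i})$ is block diagonal. The moment map has components $\mu_i=\prod_c\gamma_{c,i}$, for a fixed order of the colors at each vertex.

Given semisimple conjugacy classes $\Cc_i\subset\GL_n$, put
\[
\M(\Upsilon,\Cc)=\mu^{-1}\Big(\prod_i\Cc_i\Big)/\!\!/\GL_n^I .
\]
For scalar classes $\Cc_i=\{q_i\}$, this is the colored multiplicative quiver variety with parameter $q$ and dimension vector $(n,\dots,n)$. If there is only one color, it is a wild character variety of the projective line with a single pole, of order three \cite{Bo15}.

We call $\Cc$ \emph{generic} if its $n|I|$ eigenvalues have product $1$, and no other nonempty subfamily of them does. A graded subspace stable under the $v_{c,ij}$ is stable under $w_{c\pm}$ and $\gamma_c$, since the Boalch algebra is a localization of the path algebra of the double \cite[\S3.2]{FF}. So $\prod_i\det\mu_i=1$ on such a subspace. For generic $\Cc$, it follows that all points of $\mu^{-1}(\prod_i\Cc_i)$ are simple. They form a principal bundle over $\M(\Upsilon,\Cc)$, which is smooth \cite{Bo15}.

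The next lemma compares an arbitrary coloring with the tautological one. It uses the standard factorization of a unipotent group along a reduced word. Write $\mathcal{B}=\{(a,b)\in\operatorname{End}(\CC^n)^2\mid\det(1+ab)\neq0\}$.

\begin{lem}\label{lem:unfold}
There is an equivariant open immersion $\prod_e\mathcal{B}\to\Rep^*(\Upsilon)$, with one factor $(a_e\colon V_j\to V_i,\ b_e\colon V_i\to V_j)$ for each arrow $e\colon j\to i$, having the following property. Each $\mu_i$ pulls back to the product, in some fixed order, of the elements $(1+a_eb_e)^{-1}$ for the arrows ending at $i$ and the elements $1+b_ea_e$ for the arrows starting at $i$.
\end{lem}

\begin{proof}
We can treat each color separately, and we prove a slightly more general statement. Take two total orders $<$ and $\prec$ on a finite set, and let $\Psi=\{(i,j)\mid i<j,\ j\prec i\}$. Let $U^+_\Psi$ be the group of unitriangular matrices with off-diagonal blocks in $\Psi$, and let $U^-_\Psi$ be the group of transposed shape. Let $\mathcal{B}_\Psi\subset U_\Psi^-\times U_\Psi^+$ be the open set where $v_-v_+$ factors as $w_+\gamma w_-$ with respect to $<$. We prove the assertion for $\mathcal{B}_\Psi$ and $\gamma$, by induction on $|\Psi|$. The case of a color is obtained by letting $\prec$ reverse the order of the parts and keep the order inside each part.

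If $\Psi$ is empty there is nothing to prove. Otherwise, $\Psi$ contains a pair $(i,j)$ of elements that are adjacent for $<$. Let $<'$ be obtained from $<$ by exchanging $i$ and $j$. The orders $<'$ and $\prec$ give the set $\Psi'=\Psi\setminus\{(i,j)\}$.

Write $\mathsf{e}(x)$ and $\mathsf{f}(y)$ for the elementary block matrices with entry $x$ in position $(i,j)$ and entry $y$ in position $(j,i)$. We have unique factorizations $v_+=v_+'\mathsf{e}(x)$ and $v_-=\mathsf{f}(y)v_-'$ with $v'_\pm\in U^\pm_{\Psi'}$. Let $N^+$ and $N^-$ be the upper and lower unitriangular groups with zero blocks in positions $(i,j)$ and $(j,i)$. They are normalized by $\GL(V_i\oplus V_j)$.

Restrict to the open set where $(v'_-,v'_+)\in\mathcal{B}_{\Psi'}$. There we have $v_-'v_+'\in N^+\mathsf{f}(y')\gamma'\mathsf{e}(x')N^-$, where $x',y',\gamma'$ are regular functions of $v'_\pm$. Hence
\[
v_-v_+\in N^+\,\mathsf{f}(y+y')\,\gamma'\,\mathsf{e}(x+x')\,N^- .
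\]
Replace the coordinates $(x,y)$ by $a=\gamma_i'(x+x')(\gamma_j')^{-1}$ and $b=y+y'$. On $V_i\oplus V_j$ the middle factor equals
\[
\begin{pmatrix}1&a\\ b&1+ba\end{pmatrix}\begin{pmatrix}\gamma_i'&0\\0&\gamma_j'\end{pmatrix}.
\]
So $(v_-,v_+)$ lies in $\mathcal{B}_\Psi$ exactly when $1+ba$ is invertible. In that case
\[
\gamma_i=(1+ab)^{-1}\gamma_i',\qquad\gamma_j=(1+ba)\gamma_j',
\]
and the other blocks of $\gamma$ and $\gamma'$ agree. This identifies $\mathcal{B}\times\mathcal{B}_{\Psi'}$ equivariantly with an open subset of $\mathcal{B}_\Psi$, and completes the induction.
\end{proof}

\begin{cor}\label{cor:colored}
Let $\Upsilon$ be a connected colored quiver with $g(\Upsilon)\geq2$, and let $\Cc$ be generic. If $p^2$ divides the multiplicity of every eigenvalue of every $\Cc_i$, then $\M(\Upsilon,\Cc)$ does not satisfy \Kp.
\end{cor}

\begin{proof}
Inside the open set of Lemma \ref{lem:unfold}, impose that all the $a_e$ be invertible. Then $a_e$ and $x_e=1+b_ea_e$ are free coordinates in $\GL_n$. The arrow $e$ contributes the factor $x_e$ to the moment map at its tail, and the factor $a_ex_e^{-1}a_e^{-1}$ at its head.

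For each vertex, take an oriented sphere with a base point, one puncture, and one hole for each adjacent arrow. Join the holes by one cylinder for each arrow. The result is a connected oriented surface of genus $g(\Upsilon)$ with $|I|$ punctures. By van Kampen's theorem, the tuples $(a_e,x_e)$ are the representations of its fundamental groupoid on these base points. Here $a_e$ is the transport along a cylinder, $x_e$ is the monodromy around it, and $\mu_i^{-1}$ is the monodromy around the $i$-th puncture.

Hence $\M(\Upsilon,\Cc)$ contains, as an open subset, the tame character variety of genus $g(\Upsilon)$ with classes $\Cc_i^{-1}$. These classes are generic in the sense of \S\ref{ss:wild}. We conclude by Corollary \ref{cor:genus} and Lemma \ref{lem:open}.
\end{proof}

For example, take $\Cc_i=\{q_i\}$, where the $q_i$ are general subject to $\prod_iq_i$ being a primitive $n$-th root of unity. Then $\Cc$ is generic, and the corollary applies whenever $p^2\mid n$.

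\subsection{The pair of pants}

The following argument is a special case of the unfolding of irregular singularities studied by Hiroe and Yamakawa \cite{HY}. We include it because it is short.

\begin{cor}\label{cor:pants}
Let $k\geq4$ and $p^2\mid n$. Take a generic triple of semisimple conjugacy classes in $\GL_{kn}$, each having $k$ eigenvalues of multiplicity $n$. The corresponding character variety of the three-punctured sphere does not satisfy \Kp.
\end{cor}

\begin{proof}
Represent the classes by matrices $t_1,t_2,t_3$ that are scalar on each summand of $(\CC^n)^k$. Let $U^\pm$ be the block unitriangular groups. Every element of $t_jU^\pm$ is conjugate to $t_j$. Conversely, an element $M_j$ of the $j$-th class determines a flag of sums of its eigenspaces. We order the eigenvalues so that this is the standard lower flag on $t_1U^-$, and the standard upper flag on $t_2U^+$ and $t_3U^+$.

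Consider the open set of solutions of $M_1M_2M_3=1$ where the flag of $M_1$ is opposite to those of $M_2$ and $M_3$. After a conjugation, unique up to $\GL_n^k$, we have $M_1\in t_1U^-$ and $M_2\in t_2U^+$. Then $M_3=u^{-1}Pu$ for unique $u\in U^-$ and $P\in t_3U^+$, and the relation reads $uM_1M_2=P^{-1}u$. Put
\begin{gather*}
q=(t_1t_2t_3)^{-1},\qquad v_-=(t_1t_2)^{-1}uM_1t_2,\qquad v_+=t_2^{-1}M_2,\\
w_+=(t_1t_2)^{-1}P^{-1}q^{-1},\qquad w_-=u .
\end{gather*}
This is an invertible change of coordinates with $v_\pm,w_\pm\in U^\pm$, and the relation becomes $v_-v_+=w_+qw_-$.

So the open set is the multiplicative quiver variety of the monochromatic complete graph on $k$ vertices, with parameter $q$. This parameter is generic because the triple is. The graph has first Betti number $(k-1)(k-2)/2\geq3$. We conclude by Corollary \ref{cor:colored} and Lemma \ref{lem:open}.
\end{proof}

\section{Proof of the existence of the Brauer class in Proposition \ref{prop:brauer}}\label{sec:brauer}

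We return to the notation of Section \ref{sec:theorem}. We construct a class $D$ in $H^2(G,L^\times)=\Br(L/K)$ and show that its order is $N$. Then we show that $(N/p)D$ is unramified.

\subsection{Construction of the class}

By the definition of $N$, there is a vertex $s$ such that $w=\alpha_s$ is prime to $p$. For $a\in G$, let $\theta_a$ be the character of $H$ given by the determinant at the vertex $s$ on the sheet $a$. For $\tau\in G$, the character $\theta_\tau/\theta_1$ is trivial on the diagonal $\Gm$. It therefore defines a line bundle on $Z'$, through the principal $H/\Gm$-bundle $R_0\to Z'$. A nonzero rational section gives a function $f_\tau\in\CC(R_0)^\times$ with
\[
f_\tau(h\cdot\rho)=\frac{\theta_\tau(h)}{\theta_1(h)}\,f_\tau(\rho)\qquad(h\in H).
\]
For $\sigma\in G$, the function $\sigma(f_\tau)$ has weight $\theta_{\sigma\tau}/\theta_\sigma$. So
\[
(\delta f)(\sigma,\tau)=\sigma(f_\tau)\,f_{\sigma\tau}^{-1}\,f_\sigma
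\]
is invariant under $H$. Thus $\delta f$ is a $2$-cocycle with values in $L^\times$. We let $D\in H^2(G,L^\times)$ be its class.

\subsection{The order of the class}

The following argument compares $D$ with a generic crossed product, whose exponent is computed in the classical way from a free resolution.

\begin{lem}\label{lem:order}
The class $D$ has order exactly $N$.
\end{lem}

\begin{proof}
The order divides $|G|=N$. Let $S=\prod_{a\in G}\Gm\subset H$ be the torus of elements that are scalar on each sheet. Let $\widetilde S=\prod_{i=1}^2\prod_{a\in G}\Gm$ act on $R$ by $X_{i,a}\mapsto t_{i,a}X_{i,a}$. This action preserves \eqref{eq:sheets}, commutes with $H$, and preserves $R_0$. An element $z\in S$ acts on $R$ in the same way as the element $\partial z=(z_a/z_{\sigma_ia})_{i,a}$ of $\widetilde S$. Hence the torus $Q=\widetilde S/\partial S$ acts on $Z'$.

The group $G$ acts on all these tori by translating the sheets. Since $\sigma_1$ and $\sigma_2$ generate $G$, the kernel of $\partial$ is the diagonal $\Gm$. Taking character lattices, we get an exact sequence of $G$-modules
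\begin{equation}\label{eq:lattices}
0\longrightarrow X^*(Q)\longrightarrow X^*(\widetilde S)\longrightarrow X^*(S)\longrightarrow\Z\longrightarrow0 .
\end{equation}
The two middle terms are free over $\Z[G]$. So the connecting maps give an isomorphism
\[
\Z/N=\widehat H^0(G,\Z)\xrightarrow{\ \sim\ }H^2(G,X^*(Q)).
\]
The character $\theta_1|_S$ maps to $w\in\Z$ in \eqref{eq:lattices}. Choose characters $m_\tau$ of $\widetilde S$ with $m_\tau(\partial z)=\theta_\tau(z)/\theta_1(z)$. Then the cocycle $\delta m$ takes values in $X^*(Q)$ and represents the image of $w$. As $w$ is prime to $p$, the class $[\delta m]$ has order $N$.

This class still has order $N$ in $H^2(G,\CC(Z'\times Q)^\times)$. Indeed, the split torus $Q_L$ has trivial Picard group, so there is an exact sequence of $G$-modules
\[
1\longrightarrow L^\times\times X^*(Q)\longrightarrow\CC(Z'\times Q)^\times\longrightarrow\operatorname{Div}(Q_L)\longrightarrow0 .
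\]
The last term is a permutation module, so its $H^1$ vanishes. Hence the first map is injective on $H^2$.

Now consider the action map and the projection, $\mathrm{act},\mathrm{pr}\colon Z'\times Q\to Z'$. Both are dominant and $G$-equivariant. The rational function
\[
\phi_\tau(\rho,t)=\frac{f_\tau(t\cdot\rho)}{f_\tau(\rho)\,m_\tau(t)}\qquad\text{on }R_0\times\widetilde S
\]
is unchanged when $\rho$ is moved by $H$, and when $t$ is multiplied by an element of $\partial S$. So it belongs to $\CC(Z'\times Q)^\times$. By construction,
\[
\mathrm{act}^*(\delta f)=\mathrm{pr}^*(\delta f)\cdot\delta m\cdot\delta\phi .
\]
Therefore $\mathrm{act}^*D-\mathrm{pr}^*D=[\delta m]$ has order $N$, and $D$ cannot be killed by $N/p$.
\end{proof}

\subsection{The residues of the class}

The functions $y_i=\det Y_{i,1}$ are invariant under $H$, so they lie in $L^\times$. Taking determinants in \eqref{eq:sheets} for $a=1$ and using hypothesis (b), we obtain
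\begin{equation}\label{eq:det}
\frac{\sigma_1(y_1)}{y_1}\cdot\frac{\sigma_2(y_2)}{y_2}\cdot\xi=1\qquad\text{in }L .
\end{equation}

\begin{lem}\label{lem:residue}
The class $(N/p)D$ belongs to $\Br_{\mathrm{nr}}(K)$.
\end{lem}

\begin{proof}
Let $v$ be a discrete valuation of $K$ trivial on $\CC$, with completion $K_v$ and residue field $\kappa$. Put $L_v=L\otimes_KK_v$.

Suppose first that $L_v$ is not a field. Then each of its factors has degree dividing $N/p$ over $K_v$, and splits $D$. So $(N/p)D$ vanishes over $K_v$, and its residue is zero.

Suppose now that $L_v$ is a field, with residue field $\ell$. We claim that $L_v/K_v$ is unramified. The maximal ideal of the valuation ring of $L_v$ is a complex representation of the finite abelian group $G$. It is a sum of eigenspaces, so some uniformizer $\pi$ is an eigenvector. Since $G$ has exponent $N/p$, each $\sigma_i(\pi)/\pi$ lies in $\mu_{N/p}$.

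Write $y_i=\pi^{n_i}u_i$ with units $u_i$. Then \eqref{eq:det} becomes
\[
\frac{\sigma_1(u_1)}{u_1}\cdot\frac{\sigma_2(u_2)}{u_2}\cdot\lambda\xi=1\qquad\text{for some }\lambda\in\mu_{N/p}.
\]
Reduce this identity to $\ell$, and take the norm from $\ell$ to $\kappa$. Each $\sigma_i$ induces a $\kappa$-automorphism of $\ell$, so the first two factors have norm $1$. Hence $(\lambda\xi)^{[\ell:\kappa]}=1$. But $\lambda\xi$ is a primitive $N$-th root of unity. So $[\ell:\kappa]=N$, which proves the claim.

Since $D$ is split by the unramified extension $L_v$, its residue in $H^1(\kappa,\mathbb{Q}/\Z)$ vanishes over $\ell$. The residue is thus a character of $\operatorname{Gal}(\ell/\kappa)=G$, and it is killed by $N/p$.
\end{proof}

By Lemmas \ref{lem:order} and \ref{lem:residue}, $(N/p)D$ is an element of order $p$ in $\Br_{\mathrm{nr}}(K)$. This proves Proposition \ref{prop:brauer}, and completes the proof of Theorem \ref{thm:main}.

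\end{document}
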